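# A Short Proof of the Equivalence of Proper Interval Extension and Bin Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klavík, Kratochvíl, Otachi and Saitoh proved that extending a partial proper interval representation inside a fixed path is equivalent to BinPacking, with the number $k$ of pre-drawn intervals corresponding to the number of bins. We give a short proof which uses neither the structure theory of proper interval graphs nor a recognition algorithm. It rests on one identity: for vertices at distance at most two, the size of the symmetric difference of their closed neighborhoods is a distance on a line.

We add two supplements. The $2^k$ queries to BinPacking can be replaced by one. Also, a single gadget proves hardness for path and chordal graphs both in fixed and in subdivided trees.

## 1 Introduction

An *intersection representation* of a graph assigns a set to each vertex so that two sets meet exactly when their vertices are adjacent. The recognition problem asks whether a representation of a given kind exists. In the *partial representation extension* problem, introduced in [10], some of the sets are prescribed.

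For proper interval graphs on the real line, extension takes linear time [8], and more general constraints on the endpoints can be handled in quadratic time [1]. Klavík, Kratochvíl, Otachi and Saitoh [9] showed that the situation changes in a finite path, where the components compete for space. We give a simpler proof of their theorem describing this competition.

### 1.1 Chordal Graphs and Their Subclasses

*Chordal graphs* (CHOR) are the graphs represented by subtrees $R_v$ of a tree $T$ [5]. Requiring each $R_v$ to be a path gives *path graphs* (PATH). For *proper interval graphs* (PINT), the tree $T$ is itself a path, and no $R_u$ may be a proper subset of any $R_v$. Equal intervals are allowed.

### 1.2 Partial Representation Extension

A *partial representation* $\mathcal R'$ represents an induced subgraph of $G$ in a tree $T'$. The vertices of this subgraph are *pre-drawn*. We use the notation of [9].

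> **Problem:** RepExt($\mathcal C$, Fixed)
> **Input:** A graph $G$, a tree $T'$, and a partial representation $\mathcal R'$ in $T'$.
> **Output:** Does $\mathcal R'$ extend to a $\mathcal C$-representation of $G$ in $T'$?

> **Problem:** BinPacking
> **Input:** Positive integers $k,V,A_1,\dots,A_q$, written in unary.
> **Output:** Do items of sizes $A_1,\dots,A_q$ fit into $k$ bins of volume $V$?

Three further types appear only in Section 4. The type Sub permits subdividing $T'$ together with its pre-drawn subtrees, Add permits attaching new branches, and Both permits both. The case with nothing pre-drawn is denoted by Recog\*.

### 1.3 Our Results

Our main purpose is a new proof of Theorem 1 of [9]. Here $\le$ denotes polynomial reducibility and $\le_{\rm wtt}$ weak truth-table reducibility.

**Theorem 1 (Klavík, Kratochvíl, Otachi, Saitoh).** *We have*
$$\text{BinPacking}\ \le\ \text{RepExt(PINT, Fixed)}\ \le_{\rm wtt}\ \text{BinPacking}.$$
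*More precisely:*

- *(a) An instance of BinPacking with $k$ bins can be transformed in polynomial time into an equivalent extension instance with $k$ pre-drawn intervals.*
- *(b) From an extension instance with $k$ pre-drawn intervals, we can construct at most $2^k$ instances of BinPacking, each in polynomial time and with at most $k+1$ bins. The partial representation is extendible if and only if one of them is solvable.*

The whole proof is in Sections 2, 3.1 and 3.2, and it cites no other result. The next two theorems are supplements and are not used in it. The first turns the equivalence into a many-one equivalence.

**Theorem 2.** *An instance of RepExt(PINT, Fixed) with $k$ pre-drawn intervals can be transformed in polynomial time into one equivalent instance of BinPacking with at most $k+1$ bins.*

The second is due to [9], where the types Fixed and Sub use different gadgets and different trees. We use one construction for both.

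**Theorem 3.** *For PATH and CHOR, the problem Recog\* is NP-hard for the types Fixed and Sub. With one pre-drawn subtree, RepExt(CHOR, Add) and RepExt(CHOR, Both) are NP-hard.*

### 1.4 Related Work

The proof in [9] is the only earlier proof of Theorem 1 that we know. We keep its outer frame: pruning, paths as items, gaps as bins, large items to equalize the bins, and two placements for each component with a pre-drawn vertex.

The real work lies in finding those placements. In [9], this takes three steps:

1. The theorem that the vertex ordering is essentially unique, imported from Deng, Hell and Huang [3] and going back to Roberts [13].
2. The algorithm of Corneil et al. [2], which finds the ordering.
3. A merged ordering of all endpoints, a greedy drawing along it, and proofs of its correctness and minimality, with a modification for pre-drawn intervals.

We replace the first two steps by the identity of Lemma 2 and the fact that a point on a line is determined by its distances from two distinct points. We replace the third by the observation that two drawings can be spliced at a pre-drawn endpoint. Our subroutines are polynomial rather than linear, which is all that Theorem 1 requires.

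Several ingredients are familiar. The score of Section 3.1 is a standard way to rank a semiorder, and a similar difference of degrees sorts the search layers in [2]. We have not seen it used to prove uniqueness as in Lemma 3. Describing representations by difference constraints is an established technique [6, 8, 12, 14], and extremal solutions are central in [8]. Lemma 5 is a special case of the bound on leafage by asteroidal sets of Lin, McKee and West [11].

## 2 Preliminaries

**Notation.** Until Section 4, the path $T'$ has the points $1,\dots,t$, and we write $R_v=[\ell_v,r_v]$. We denote the closed neighborhood of $v$ by $N[v]$ and put
$$d(u,v)=\bigl|N[u]\,\triangle\,N[v]\bigr|.$$
In a proper representation, two intervals are either equal, or one has both endpoints strictly smaller than the corresponding endpoints of the other.

**Components.** A component $C$ of $G$ is *located* if it has a pre-drawn vertex, and *unlocated* otherwise. A *drawing* of $C$ is a proper representation of $C$ in $T'$ which respects the pre-drawn intervals of $C$. The union of its intervals is a subpath, called its *area*. An extension of $\mathcal R'$ is the same as a choice of drawings of all components with pairwise disjoint areas.

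**Twins.** Vertices $u$ and $v$ are *twins* if $d(u,v)=0$. If $v$ is not pre-drawn and has a twin $u\ne v$, then deleting $v$ does not change the answer, since we can put $R_v=R_u$ afterwards. Repeating this, we may assume that $G$ is *pruned*: any two distinct twins are both pre-drawn.

**Bins of Different Volumes.** The following padding is standard and is also used in [9].

**Lemma 1.** *Packing items into bins of volumes $V_0,\dots,V_c\ge0$ reduces in polynomial time to BinPacking with $c+1$ bins.*

*Proof.* Use the common volume $U=2\max_jV_j+1$ and add an item of size $U-V_j$ for each $j$. The added items are larger than $U/2$, so each bin gets exactly one. The remaining volumes are $V_0,\dots,V_c$. ∎

## 3 Proper Interval Graphs

### 3.1 Structural Results

**Scores.** Fix a component $C$ and a drawing of it. Let $\sigma(w,v)$ be $+1$, $0$ or $-1$ according to whether $R_w$ lies entirely to the left of $R_v$, meets it, or lies entirely to its right. The *score* of $v$ is
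$$s(v)=\sum_{w\in C}\sigma(w,v).$$

**Lemma 2.** *If $\ell_u\le\ell_v$, then $s(v)-s(u)\ge d(u,v)$. Equality holds when $N[u]\cap N[v]\neq\emptyset$.*

*Proof.* The drawing is proper, so also $r_u\le r_v$. Hence each term $\sigma(w,v)-\sigma(w,u)$ is $0$, $1$ or $2$. It is $1$ exactly when $w\in N[u]\triangle N[v]$, which gives the inequality. It is $2$ exactly when $R_w$ lies strictly between $R_u$ and $R_v$. In that case $R_w$ would be a proper subset of $R_z$ for every $z\in N[u]\cap N[v]$, so no such $z$ exists. ∎

In particular, twins have equal scores. Non-twins have different scores, and the one with the smaller score has both endpoints smaller.

**Lemma 3.** *In polynomial time, we can compute $g\colon C\to\mathbb Z$ such that in every drawing of $C$, the score equals $g$ or $-g$ up to an additive constant.*

*Proof.* We give twins equal values, so it suffices to treat one vertex from each class of twins. These vertices induce a connected graph. List them as $z_1,z_2,\dots$ so that every initial segment is connected.

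Put $g(z_1)=0$ and, if $z_2$ exists, $g(z_2)=d(z_1,z_2)$. For $i\ge3$, choose two distinct earlier vertices $x,y$ such that $xy$ and $yz_i$ are edges. Let $g(z_i)$ be an integer at distance $d(z_i,x)$ from $g(x)$ and at distance $d(z_i,y)$ from $g(y)$. If there is none, put $g(z_i)=0$.

Now consider any drawing. By Lemma 2, after a shift and possibly a change of sign, its score $s$ agrees with $g$ on $z_1$ and $z_2$. Suppose it agrees with $g$ before $z_i$. By Lemma 2 again, $s(z_i)$ has the two required distances from $g(x)$ and $g(y)$, and $g(x)\ne g(y)$. At most one number has these distances, so $s(z_i)=g(z_i)$. ∎

**Smallest Areas.** For an unlocated component, let $\operatorname{minspan}(C)$ be the least number of points in the area of a drawing.

**Lemma 4.** *In polynomial time, we can decide whether a component $C$ of a pruned graph has a drawing. If it has one, we can also compute:*

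- *(a) for unlocated $C$, the value $\operatorname{minspan}(C)$;*
- *(b) for located $C$, a list of at most two areas of drawings such that the area of every drawing contains one of them.*

*Proof.* For $h\in\{g,-g\}$, let $\Sigma(h)$ be the following system in integer unknowns $\ell_v,r_v\in[1,t]$, where $u,v$ range over $C$:

1. $[\ell_v,r_v]=R'_v$ if $v$ is pre-drawn;
2. $\ell_u\le r_v$ if $u\in N[v]$;
3. $\ell_u<\ell_v$ and $r_u<r_v$ if $u,v$ are not twins and $h(u)\le h(v)$;
4. $r_u<\ell_v$ if $u\notin N[v]$ and $h(u)\le h(v)$.

By Lemmas 2 and 3, every drawing solves $\Sigma(g)$ or $\Sigma(-g)$. Conversely, every solution is a drawing. Indeed, (2) and (4) give the correct intersections, (3) excludes containment between non-twins, and distinct twins are pre-drawn.

A solvable system has a coordinatewise least solution. To find it, start each unknown at its prescribed value, or at $1$ if it has none. While some inequality fails, increase its right-hand side by one. No unknown ever exceeds its value in any solution. So after $O(|C|t)$ steps we either reach the least solution, or pass $t$ or a prescribed value, in which case there is no solution. The greatest solution is found symmetrically.

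(a) Every solution can be shifted to start at $1$, so the least solution has the shortest area. We take the better of the two systems.

(b) Fix a solvable system $\Sigma(h)$ and a pre-drawn vertex $w$, and put $p=\ell_w$. Call an unknown *low* if its value is less than $p$, and *high* otherwise. This does not depend on the solution. The endpoints of $w$ and of its twins are prescribed. For any other $v$, conditions (2)–(4) show that
$$\ell_v<p\iff h(v)<h(w),\qquad r_v<p\iff h(v)<h(w)\text{ and }v\notin N[w].$$

We can therefore *splice* two solutions, taking the low unknowns from the first and the high unknowns from the second. The result is again a solution. An inequality between two low or two high unknowns is inherited from one of the solutions, and a low unknown is smaller than a high one both before and after splicing.

Take the low unknowns from the greatest solution and the high unknowns from the least one. The resulting area is contained in the area of every solution of $\Sigma(h)$. We list this area for each solvable system. ∎

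### 3.2 The Equivalence with Bin Packing

*Proof of Theorem 1.* (a) A path with $m\ge3$ vertices needs exactly $m+1$ points. The intervals $[j,j+1]$ for $j=1,\dots,m$ show that these suffice. Conversely, the path has no distinct twins, so its $m$ left endpoints are distinct. No interval is a single point, since it would be a proper subset of the interval of a neighbor. Hence the last point of the area is not a left endpoint.

Let $T'$ consist of $k$ gaps of $4V$ points, each followed by one point which is pre-drawn as an isolated vertex of $G$. For each item $A_i$, add to $G$ a path with $4A_i-1$ vertices as a new component. It must lie inside one gap, where it needs $4A_i$ points. So an extension exists if and only if the items can be packed.

(b) Prune $G$ and apply Lemma 4 to every component. If some component has no drawing, the answer is no. Otherwise, choose one listed area for each of the $c\le k$ located components. There are at most $2^k$ choices, and we discard those in which two areas meet.

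Each remaining choice leaves $c+1$ gaps in $T'$, possibly empty. Take the gaps as bins and the minimum spans of the unlocated components as items. Lemma 1 turns this into an instance of BinPacking whose numbers are at most $2t+1$.

A packing gives an extension: draw the located components in the chosen areas, and draw the unlocated ones side by side in their gaps. Conversely, given an extension, choose for each located component a listed area inside its current area. The unlocated components then lie disjointly in the gaps, which gives a packing. ∎

As in [9], it follows that RepExt(PINT, Fixed) is NP-complete, W[1]-hard in $k$, and in XP, because BinPacking has these properties [4, 7].

The polynomial dependence on $t$ can also be avoided when positions are given in binary. The systems $\Sigma(h)$ are difference constraints, so the Bellman–Ford algorithm finds their least and greatest solutions. Moreover, $\operatorname{minspan}(C)\le2|C|$, since points which are not endpoints can be deleted. Hence all gap volumes can be truncated at $2|V(G)|$.

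### 3.3 One Query Suffices

We show that the two areas of a component differ only by exchanging two overhangs, and we let the packing make this choice.

*Proof of Theorem 2.* As before, we may assume that $G$ is pruned and that every component has a drawing.

*Overhangs.* Suppose that both systems of a located component are solvable. By (3), its pre-drawn vertices are pairwise twins. Let $[x,y]$ be the union of their intervals and $[x',y']$ the intersection. The constraints between these vertices and any other vertex $v$ are as follows.

- If $v$ precedes them in $h$, then $\ell_v<x$. Further, $x'\le r_v<y'$ if $v$ is adjacent to them, and $r_v<x$ if not.
- If $v$ follows them in $h$, then $r_v>y$. Further, $x'<\ell_v\le y'$ if $v$ is adjacent to them, and $\ell_v>y$ if not.

Put $\varphi(z)=x+y-z$ outside $[x,y]$, and $\varphi(z)=x'+y'-z$ on $[x',y']$. This map is strictly decreasing and exchanges the two cases. Replace each non-pre-drawn interval by $[\varphi(r_v),\varphi(\ell_v)]$. A solution of $\Sigma(h)$ with area $[x-a,y+b]$ becomes a solution of $\Sigma(-h)$ with area $[x-b,y+a]$, except that it may leave $[1,t]$.

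Even such a solution covers the smallest area of $\Sigma(-h)$. Otherwise, splicing its shorter side into the smallest solution would give a smaller one inside $[1,t]$. Applying this to both signs shows that the two listed areas are $[x-a,y+b]$ and $[x-b,y+a]$ for some $a,b\ge0$.

We call $[x,y]$ the *core* and $a,b$ the *overhangs*. If only one system is solvable, the core is its listed area and $a=b=0$.

If two cores meet, the answer is no. Otherwise, number the cores $1,\dots,c$ from left to right, and let $V_0,\dots,V_c$ be the sizes of the gaps they leave. An extension exists if and only if the minimum spans and the overhangs can be packed into the gaps so that one of $a_j,b_j$ goes to gap $j-1$ and the other to gap $j$.

*Enforcing the restriction.* For $c=0$, there is no restriction. Otherwise, put $L=t+1$, $\rho_0=\rho_{c+1}=0$, and $\rho_j=2c+j$ for $1\le j\le c$. Replace $a_j,b_j$ by two items of *rank* $\rho_j$, with sizes $a_j+\rho_jL$ and $b_j+\rho_jL$. Give bin $j$ the volume $V_j+(\rho_j+\rho_{j+1})L$. Every restricted packing yields a packing of this instance.

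Conversely, in any packing, the ranks in bin $j$ sum to at most $\rho_j+\rho_{j+1}$, because $V_j<L$. All ranks lie in $[2c+1,3c]$. So bins $0$ and $c$ hold at most one ranked item each, and the other bins hold at most two. There are $2c$ ranked items, so all these bounds are attained.

Thus bin $0$ holds an item of rank $\rho_1$. By induction, bin $j$ with $0<j<c$ must hold the two smallest remaining ranks, $\rho_j$ and $\rho_{j+1}$. Bin $c$ holds the last item, of rank $\rho_c$. Cancelling the multiples of $L$ gives a restricted packing.

All numbers are $O(kt+t)$, and Lemma 1 completes the reduction. ∎

## 4 Path and Chordal Graphs

For $m\ge3$, let $H_m$ be the clique $x_1,\dots,x_m$ with a pendant vertex $y_i$ attached to each $x_i$. The *weight* of a vertex of the host tree is $\max(\deg-2,0)$. Areas are defined as before and are now subtrees.

**Lemma 5.** *The graph $H_m$ has a representation by subpaths in every tree with $m$ leaves. In every representation of $H_m$ by subtrees, its area has weight at least $m-2$.*

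*Proof.* Given the leaves $q_1,\dots,q_m$ and an inner vertex $p$, represent $y_i$ by $\{q_i\}$ and $x_i$ by the path from $p$ to $q_i$.

For the second claim, the Helly property of subtrees gives a vertex $p$ in all $R_{x_i}$. Choose $q_i\in R_{x_i}\cap R_{y_i}$. The path from $p$ to $q_i$ lies in $R_{x_i}$, so it avoids $q_j$ for $j\ne i$. The union of these paths is therefore a tree with $m$ leaves, and such a tree has weight at least $m-2$. ∎

*Proof of Theorem 3.* We reduce from BinPacking, which is NP-hard in unary [4]. A *leg* is a path formed by $V$ consecutive triples of vertices, with a leaf attached to the middle vertex of each triple. The tree $T'$ has a center $o$, adjacent to $kV+3$ leaves and to one end of each of $k$ legs. The graph $G$ is the disjoint union of $H_{kV+3}$ and all $H_{A_i+2}$.

Given a packing, represent $H_{kV+3}$ in the star formed by $o$ and its leaves. Give the item $A_i$ its own $A_i$ consecutive triples in the leg of its bin. With their leaves, they form a tree with $A_i+2$ leaves. Lemma 5 yields a representation by subpaths in $T'$.

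Conversely, consider a representation by subtrees in any subdivision of $T'$. Each leg has weight $V$, and the total weight outside $o$ is $kV$. By Lemma 5, the area of $H_{kV+3}$ contains $o$. So each $H_{A_i+2}$ lies in one leg and uses at least $A_i$ of its weight. This is a packing, which proves all four claims about Recog\*.

For Add and Both, we follow [9] and add a universal vertex pre-drawn as the whole of $T'$. In an extension, intersect every subtree with the subtree of this vertex. By the Helly property, all intersections survive. We obtain a representation of $G$ in a subdivision of $T'$, and the previous paragraph applies. ∎

## 5 Conclusions

Theorem 1 follows from two facts about a connected proper interval graph: its scores are determined up to sign, and drawings with the same sign can be spliced at a pre-drawn endpoint. Lemma 2 fails when intervals may be nested, so our argument does not settle the following question of [9].

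**Problem 1.** Is extension inside a fixed path in XP for general interval graphs, when parameterized by the number of pre-drawn intervals?
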